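\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\per}{\operatorname{per}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Colombo's boundary-value problem]
{Colombo's Boundary-Value Problem and the Goursat Problem of Arbitrary Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

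\begin{abstract}
We solve the boundary-value problem that led Colombo to his 1928 determinant
conjecture, together with the general Goursat problem that contains it.
Consider quasilinear strictly hyperbolic equations of order $N$ in the plane
with characteristic directions $x_1,\ldots,x_N$ at a point, and prescribe the
solution on $N$ curves through that point with distinct tangents
$y_1,\ldots,y_N$. All these problems have a unique smooth local solution if
and only if
\[
 \det\bigl(\det(x_i,y_j)^D\bigr)_{i,j=1}^N\neq0\qquad\text{for all }D\geq N
\]
and no centrally symmetric convex $2N$-gon has its vertices on the tangent
lines and its sides in the characteristic directions. Analytic problems then
have analytic solutions. For data on the characteristics, the criterion holds
exactly when $N$ is even. For noncharacteristic data, we find all cyclic orders
of the directions that force it.
\end{abstract}

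\maketitle

\section{Introduction and main theorem}\label{sec:intro}

Fix $N\geq2$. Let $X=\{x_1,\ldots,x_N\}$ and $Y=\{y_1,\ldots,y_N\}$ be two
sets of $N$ directions in $\R^2$, each direction being represented by a nonzero
vector. The two sets may overlap. Write $[x,y]=\det(x,y)$ and put
\[
 P_0=\partial_{x_1}\cdots\partial_{x_N},\qquad
 \Delta_D(X,Y)=\det\bigl([x_i,y_j]^D\bigr)_{i,j=1}^N .
\]
Let $\Gamma_j$ be a smooth curve through the origin with tangent $y_j$, and let
$\Gamma=\bigcup_j\Gamma_j$. The \emph{Goursat problem} is
\begin{equation}\label{eq:goursat}
 \sum_{|\alpha|=N}a_\alpha(p,\cJ u)\,\partial^\alpha u=F(p,\cJ u),
 \qquad u=g\ \text{ on }\Gamma .
\end{equation}
Here $p\in\R^2$, $\cJ u=(\partial^\alpha u)_{|\alpha|<N}$, and $g$ is a real
$C^\infty$ germ at $0$. A solution must have $\cJ u(0)=z_0:=\cJ g(0)$, and
$a_\alpha,F$ are real $C^\infty$ germs at $(0,z_0)$. The problem has
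\emph{type} $(X,Y)$ if $\sum a_\alpha(0,z_0)\partial^\alpha$ is a nonzero
multiple of $P_0$.

A \emph{closed characteristic polygon} for $(X,Y)$ is a convex $2N$-gon $K=-K$
that has one vertex on each half-line $\pm\R_{>0}\,y_j$ and a pair of sides
parallel to each $x_i$. A function is \emph{flat} if it is smooth and all its
derivatives vanish at $0$.

\begin{theorem}[Goursat problem of arbitrary order]\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item[(a)] Every problem \eqref{eq:goursat} of type $(X,Y)$ has exactly one
$C^\infty$ solution germ.
\item[(b)] For every flat $V$, zero is the only $C^\infty$ germ that solves
$(P_0+V)u=0$ and vanishes on the lines $\R y_j$.
\item[(c)] $\Delta_D(X,Y)\neq0$ for all $D\geq N$, and $(X,Y)$ has no closed
characteristic polygon.
\end{enumerate}
If these hold and $a_\alpha,F,g,\Gamma_j$ are analytic, the solution is
analytic.
\end{theorem}

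When there is no closed polygon, only finitely many of the determinants need to
be tested (Lemma~\ref{lem:scaling}). The polygon condition does not follow from
the determinant condition (Remark~\ref{rem:hexagon}). For $N=2$, (c) says that
the two tangents are not harmonic with respect to the two characteristics.

The second-order problem goes back to Goursat \cite{Goursat}. At the 1928
Congress, Colombo \cite{Colombo} took up the case $X=Y$ in arbitrary order, for
the equation $P_0u=0$. Expanding in Maclaurin series, he met the matrices
$((\lambda_r-\lambda_s)^D)$ and conjectured that they are nonsingular for even
$N$ and $D\geq N-1$. Sj\"ostrand \cite{Sjostrand} studied a noncharacteristic
configuration in arbitrary order. For these two works we rely on the accounts
in \cite{Ma,LTWL}.

Colombo's conjecture is now a theorem. Even $D$ is covered by
Dyn--Goodman--Micchelli \cite{DGM}, and odd $D$ was settled in 2026 by Ma
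\cite{Ma} and by Li--Tie--Wang--Liu \cite{LTWL}. These results determine the
Taylor coefficients of a solution. They do not show that the series converges,
that smooth data admit a solution, or that a smooth solution is determined by
its series. Theorem~\ref{thm:main} supplies all three, for variable
coefficients and nonlinear equations. When the principal part is constant, the
conclusion is global.

\begin{theorem}[Global solvability]\label{thm:global}
Assume \textup{(c)}, and let $\Gamma_j=\R y_j$. Let $P=P_0+P'$, where $P'$ is
a linear operator of order less than $N$ with coefficients in $C^\infty(\R^2)$.
For all $f,g\in C^\infty(\R^2)$, exactly one $u\in C^\infty(\R^2)$ satisfies
$Pu=f$ and $u=g$ on $\Gamma$. If $f$, $g$ and the coefficients are entire, so
is $u$.
\end{theorem}

Condition (c) can often be read from the cyclic order of the directions on
$\R\mathrm P^1$. We call $X$ and $Y$ \emph{separated} if they lie in disjoint
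arcs. We say that they \emph{interlace} if their slopes, in coordinates where
all are finite, can be numbered so that
$a_1\leq b_1\leq a_2\leq\cdots\leq a_N\leq b_N$, with the $a_i$ coming from one
set and the $b_j$ from the other.

\begin{theorem}[Order types]\label{thm:order}
Condition \textup{(c)} holds in each of the following cases:
\begin{enumerate}
\item[(i)] $N$ is even and $X=Y$;
\item[(ii)] $N$ is odd, $X\neq Y$, and $X,Y$ interlace;
\item[(iii)] $X$ and $Y$ are separated.
\end{enumerate}
If $X\cap Y=\varnothing$ and neither \textup{(ii)} nor \textup{(iii)} holds,
then some pair $(X',Y')$ with the same cyclic order has $\Delta_N(X',Y')=0$.
\end{theorem}

Colombo's question now has a complete answer.

\begin{theorem}[Colombo's boundary-value problem]\label{thm:colombo}
Let $P$ be a linear strictly hyperbolic operator of order $N$ with smooth real
coefficients near $0\in\R^2$. Let $\Gamma$ be the union of its $N$
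characteristics through $0$. The problem $Pu=f$, $u|_\Gamma=g|_\Gamma$ has a
unique smooth solution germ for all smooth germs $f,g$ if and only if $N$ is
even. For odd $N$, unique solvability is restored when any one of the
characteristics is replaced by any curve that is noncharacteristic at $0$.
\end{theorem}

\begin{proof}
For even $N$, combine Theorems~\ref{thm:main} and \ref{thm:order}(i). For odd
$N$, $\Delta_N(X,X)$ is a skew-symmetric determinant of odd size, so it
vanishes. By Lemma~\ref{lem:formal}, every smooth $u$ that vanishes on $\Gamma$
then has $Pu(0)=0$. Hence $f=1$, $g=0$ admits no solution. Finally, two sets of
$N$ directions that differ in one element interlace, so
Theorem~\ref{thm:order}(ii) gives the last assertion.
\end{proof}

The proof of Theorem~\ref{thm:main} has four steps.
\begin{enumerate}
\item The determinants $\Delta_D$ decide formal solvability.
\item An optimal assignment for the matrix $(|[x_i,y_j]|)$ either produces a
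closed polygon or pairs each characteristic family with one data curve. In the
second case there is a polygonal time function $\rho$ that increases along each
characteristic away from its partner curve.
\item In norms weighted by $\rho^{-s}$, a reflection at $\Gamma$ contracts by
$\theta^s$ with $\theta<1$, and an integration gains $1/s$. One iteration then
handles both the smooth and the analytic problem.
\item A closed polygon carries a wave that vanishes on the data lines. A chain
of such waves, shrinking to the origin, destroys uniqueness.
\end{enumerate}

Step (3) uses classical tools. Integration along characteristics, with weights
or high derivatives at the vertex, is the method of the theory of angular and
fan-shaped domains. The closest works are those of Holten \cite{Holten},
Li--Yu \cite{LiYu} and Kharibegashvili \cite{Khar}; see also \cite{Grigolia}.
In that theory the way the characteristics meet the boundary is part of the
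hypotheses. In \eqref{eq:goursat} the data curves surround the origin, and no
direction of evolution is given. Steps (2) and (4) construct one and show that
the only obstruction to the construction is a real obstruction to
well-posedness. We know of no earlier criterion of this kind for general $N$.

Related third-order problems are treated in \cite{JK} and in the work of Paneah
and Shalit \cite{Shalit}. The formal problem is an instance of Shapiro's Fischer
pairs \cite{Shapiro}, and an elliptic counterpart is studied in \cite{ER}. The
gluing in step (4) is modelled on the Cohen--Pli\'s counterexamples to
uniqueness \cite[\S13.6]{Hormander}.

Sections~\ref{sec:formal}--\ref{sec:ring} carry out the four steps and prove
Theorem~\ref{thm:global}. Section~\ref{sec:order} proves
Theorem~\ref{thm:order}. Section~\ref{sec:remarks} shows that $C^\infty$ cannot
be replaced by any fixed $C^k$. Appendix~\ref{app:ledger} records the order in
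which the constants are chosen.

\section{Formal solutions}\label{sec:formal}

Write $\Gamma_j=\{q_j=0\}$ with $\ell_j=dq_j(0)\neq0$, and put
$Q=\prod q_j$ and $Q_0=\prod\ell_j$. A smooth germ vanishes on $\Gamma$ exactly
when it is a smooth multiple of $Q$, as one sees by dividing by the $q_j$ one
at a time. Let $H_d$ be the space of real binary forms of degree $d$.

\begin{lemma}[Formal solvability]\label{lem:formal}
For $d\geq0$, the endomorphism $v\mapsto P_0(Q_0v)$ of $H_d$ is bijective if
and only if $\Delta_{N+d}(X,Y)\neq0$. If this holds for all $d$, each problem
\eqref{eq:goursat} of type $(X,Y)$ has exactly one formal solution $g+Qv$ with
$v\in\R[[p]]$.
\end{lemma}

\begin{proof}
Put $D=N+d$. Each $\partial_{x_i}$ has a one-dimensional kernel on forms of a
given degree, so $P_0$ has a kernel of dimension at most $N$ on $H_D$. The $N$
powers $[x_i,\cdot\,]^D$ lie in that kernel and are independent by Vandermonde's
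determinant. They therefore span it. A combination of them is divisible by
$Q_0$ exactly when it vanishes at every $y_j$. This proves the first assertion.

Add a form $v_d\in H_d$ to $v$. Then $\cJ(g+Qv)$ changes by $O(|p|^{d+1})$.
The difference of the two sides of the equation changes by a fixed nonzero
multiple of $P_0(Q_0v_d)$, plus $O(|p|^{d+1})$. Thus $v_0,v_1,\ldots$ are
determined in turn.
\end{proof}

\section{Closed polygons and the time function}\label{sec:time}

The rescaling in the next proof is the usual construction of potentials for the
assignment problem; see \cite{Butkovic}.

\begin{lemma}[Polygon alternative]\label{lem:scaling}
Suppose that $(X,Y)$ has no closed characteristic polygon. After renumbering and
rescaling the $y_j$, there are linear forms $\xi_i$ with kernel $\R x_i$ and a
number $\theta\in(0,1)$ such that
\begin{equation}\label{eq:scaling}
 \xi_i(y_i)=1,\qquad |\xi_i(y_j)|\leq\theta\quad(i\neq j).
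\end{equation}
In particular, $\Delta_D\neq0$ whenever $(N-1)\theta^D<1$.
\end{lemma}

\begin{proof}
Number the $y_j$ so that $\prod_i|[x_i,y_i]|$ is as large as possible. The
maximum is positive, because each row and each column has at most one zero.
Normalize $\xi_i$ by $\xi_i(y_i)=1$. Give the arrow $i\to j$, $i\neq j$, the
weight $|\xi_i(y_j)|$. By maximality, the product of the weights around each
cycle is at most $1$. If all these products are less than $1$, choose
$\theta\in(0,1)$ so that each cycle of length $k$ has product at most
$\theta^k$. Otherwise put $\theta=1$.

Let $r_i\geq1$ be the largest product of the numbers
$\text{weight}/\theta$ along a walk starting at $i$, the empty walk included.
It is finite, since deleting a cycle does not decrease the product. We have
$|\xi_i(y_j)|r_j\leq\theta r_i$. Replacing $y_j$ by $r_jy_j$ and $\xi_i$ by
$\xi_i/r_i$ gives \eqref{eq:scaling}.

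It remains to exclude $\theta=1$. In that case some cycle, say
$1\to2\to\cdots\to k\to1$, has all its weights equal to $1$. Consider the
polygon $K=\{p:|\xi_i(p)|\leq1\text{ for all }i\}$, whose boundary contains
every $\pm y_j$. For $l$ modulo $k$, the supporting line $\xi_l=1$ contains
$y_l$ and one of $\pm y_{l+1}$, so it carries a side of $K$. The point $y_l$
lies on sides with the two directions $x_{l-1}$ and $x_l$, so it is a vertex.

We have found $2k$ sides with endpoints $\pm y_1,\ldots,\pm y_k$, and each
endpoint belongs to two of them. They must make up all of $\partial K$. For
$j>k$, the line $\xi_j=1$ would support $K$ at $y_j$ without being parallel to
a side. Then $y_j$ would be a vertex, which it is not. Hence $k=N$, and $K$ is
a closed characteristic polygon, contrary to the hypothesis.

The last assertion is diagonal dominance.
\end{proof}

Through Section~\ref{sec:iteration} we assume \eqref{eq:scaling}, and we treat
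two settings together. In the smooth setting, $\K=\R$ and \emph{regular} means
$C^\infty$. In the analytic setting, $\K=\C$, the curves are complexified, and
\emph{regular} means holomorphic. On a small ball about $0\in\K^2$, put
\[
 \rho=\sum_{j=1}^N|q_j|,\qquad \Omega_\delta=\{\rho<\delta\}.
\]
A \emph{phase vector at $p$} is a $\sigma\in\K^N$ with $|\sigma_j|=1$ and
$\sigma_jq_j(p)=|q_j(p)|$ for all $j$. Thus
$\Re\sum\sigma_jq_j\leq\rho$ everywhere, with equality at $p$.

\begin{lemma}[Time function]\label{lem:time}
After multiplying the $q_j$ and the $x_i$ by real constants, we have
$\ell_i(x_i)=1$, and there are $c,\varepsilon,\delta_0>0$ with the following
properties. For $0\neq p\in\Omega_{\delta_0}$ and $0\leq t\leq1$,
\begin{equation}\label{eq:radial}
 c|p|\leq\rho(p)\leq|p|/c,\qquad \rho(tp)\leq t^{1/2}\rho(p).
\end{equation}
For each phase vector $\sigma$ at $p$ and each $L\in\K^2$ with
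$|L-x_i|\leq\varepsilon$,
\begin{equation}\label{eq:escape}
 \Re\Bigl(\overline{\sigma_i}\sum_{j=1}^N\sigma_j\,dq_j(p)L\Bigr)\geq c .
\end{equation}
If the $q_j$ are linear, they may be considered on all of $\K^2$, and
$\delta_0$ is arbitrary.
\end{lemma}

\begin{proof}
Let $B$ be the convex hull of the points $\pm y_j$. By \eqref{eq:scaling}, the
line $y_i+\R x_i$ meets $B$ only at $y_i$, so all these points are vertices.
The gauge $\rho_0$ of $B$ is even, convex and piecewise linear, with a crease
along each line $\R y_j$. Rescale $\ell_j$ so that $|\ell_j|$ has the same
crease. Then $\rho_0-\sum|\ell_j|$ is linear and even, hence zero. We extend
$\rho_0=\sum|\ell_j|$ to $\K^2$.

Rescale $x_i$ so that $\ell_i(x_i)=1$. For small real $t$,
\[
 \rho_0(y_i+tx_i)=1+|t|+\kappa_it,\qquad
 \kappa_i=\sum_{j\neq i}\sgn(\ell_j(y_i))\,\ell_j(x_i).
\]
The left side exceeds $1$ for $t\neq0$, so $|\kappa_i|<1$. Let $a,t\in\K$, and
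let $\omega$ be a unit with $\omega a=|a|$. Bounding $|\ell_j|$ from below by
$\Re(\omega\sgn(\ell_j(y_i))\ell_j)$ for $j\neq i$ gives
\begin{equation}\label{eq:kink}
 \rho_0(ay_i+tx_i)\geq\rho_0(ay_i)+(1-|\kappa_i|)|t|.
\end{equation}

We first prove \eqref{eq:escape} for $q_j=\ell_j$ and $L=x_i$, with the
constant $1-|\kappa_i|$. Write $p=ay_i+tx_i$, so that $t=\ell_i(p)$. If $t=0$,
then $\sigma_j=\omega\sgn\ell_j(y_i)$ for $j\neq i$, and the left side of
\eqref{eq:escape} is $1+\Re(\overline{\sigma_i}\omega)\kappa_i$. If $t\neq0$,
then $t=|t|\overline{\sigma_i}$. Hence $|t|$ times that left side equals
\[
 \Re\sum_j\sigma_j\bigl(\ell_j(p)-\ell_j(ay_i)\bigr)
 \geq\rho_0(p)-\rho_0(ay_i),
\]
and \eqref{eq:kink} applies.

In general, let $p_n\to0$ and $L_n\to x_i$, and let $\sigma^{(n)}$ be a phase
vector at $p_n$. Along a subsequence, $p_n/|p_n|$ converges, and $\sigma^{(n)}$
converges to a phase vector for $(\ell_j)$ at the limit. So \eqref{eq:escape}
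holds, with a smaller constant, for small $\delta_0$ and $\varepsilon$.

The first bound in \eqref{eq:radial} is clear. Since
$dq_j(p)p=q_j(p)+O(|p|^2)$, we have $t\frac d{dt}\rho(tp)\geq\frac12\rho(tp)$
for almost every $t$, which gives the second. For linear $q_j$ all the
assertions are invariant under dilation.
\end{proof}

\section{Weighted estimates}\label{sec:estimates}

Let $\Omega=\Omega_\delta$ with $\delta\leq\delta_0$, and set
\[
 \|h\|_s=\sup_{\Omega\setminus\{0\}}\rho^{-s}|h|\qquad(s\geq1).
\]
An \emph{admissible frame} is a system of regular vector fields
$L_1,\ldots,L_N$ on $\Omega$ with
\[
 L_iq_i=1,\qquad |L_i-x_i|\leq\varepsilon,\qquad |\nabla L_i|\leq A .
\]
We take $\varepsilon$ and $\delta_0$ small enough that the $L_i$ are uniformly
pairwise independent and $L_i$ is uniformly independent of $y_i$. We also
require $|q_i|\geq c\rho$ on $\Gamma_j$ for $i\neq j$. For linear $q_j$ this
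does not restrict $\delta_0$. In this section, constants may depend on $A$, on
$\delta_0$ and on the order of differentiation. They depend neither on $s$ nor
on $\delta$, and not otherwise on the frame.

Integrating along rays and using \eqref{eq:radial}, we obtain
\begin{equation}\label{eq:poincare}
 \|h\|_s\leq\frac Cs\|\nabla h\|_s\qquad\text{if }h(0)=0 .
\end{equation}

For $p\in\Omega$, let $\gamma=\gamma_{i,p}$ solve
$\gamma'=q_i(p)L_i(\gamma)$ with $\gamma(1)=p$. Then
$q_i(\gamma(t))=tq_i(p)$. Put
\[
 \pi_ip=\gamma(0)\in\Gamma_i,\qquad
 I_ih(p)=q_i(p)\int_0^1h(\gamma(t))\,dt .
\]

\begin{lemma}[Transport]\label{lem:transport}
The path $\gamma$ exists on $[0,1]$ and stays in $\{\rho\leq\rho(p)\}$. The map
$\pi_i$ is a regular retraction of $\Omega$ onto $\Gamma_i\cap\Omega$, and
\begin{equation}\label{eq:duhamel}
 w=w\circ\pi_i+I_iL_iw,\qquad L_iI_ih=h,\qquad L_i(w\circ\pi_i)=0 .
\end{equation}
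Moreover, there is a constant $\theta<1$ such that
\begin{gather}
 |q_i(p)|\int_0^1\rho(\gamma(t))^s\,dt\leq\frac Cs\,\rho(p)^s,
 \qquad\text{so}\qquad \|I_ih\|_s\leq\frac Cs\|h\|_s,\label{eq:gain}\\
 \rho(\pi_ip)\leq\theta\rho(p)\qquad(p\in\Gamma_j,\ j\neq i).
 \label{eq:contract}
\end{gather}
\end{lemma}

\begin{proof}
We may assume $q_i(p)\neq0$, since otherwise $\gamma$ is constant. The function
$\rho\circ\gamma$ is Lipschitz. Let $t>0$ be a point of differentiability, and
let $\sigma$ be a phase vector at $\gamma(t)$. The function
$\Re\sum\sigma_jq_j\circ\gamma$ touches $\rho\circ\gamma$ from below at $t$, so
the two have the same derivative there. As $q_i(p)=|q_i(p)|\overline{\sigma_i}$,
\eqref{eq:escape} gives
\[
 (\rho\circ\gamma)'(t)\geq c\,|q_i(p)| .
\]
Thus the path, followed backward from $t=1$, stays in a compact subset of
$\Omega$. The same inequality bounds the left side of \eqref{eq:gain} by
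$\rho(p)^{s+1}/(c(s+1))$. It also gives
$\rho(\pi_ip)\leq\rho(p)-c|q_i(p)|$, which implies \eqref{eq:contract}.
Regularity and \eqref{eq:duhamel} are standard properties of flows.
\end{proof}

We regard $\nabla^Mv(p)$ as a linear form on $\Sym^M\K^2$. Products of vectors
are taken in the symmetric algebra, pointwise. Put
\[
 \Lambda v=\nabla^Nv(L_1\cdots L_N),\qquad
 \widehat L_i=\prod_{l\neq i}L_l,\qquad
 T_j=(\partial_2q_j,-\partial_1q_j).
\]
The field $T_j$ is tangent to $\Gamma_j$ and independent of $L_j$.

\begin{lemma}[Characteristic basis]\label{lem:basis}
Let $k\geq0$ and $M=N-1+k$. The $N$ elements $\widehat L_i\,y_i^k$ form a basis
of a complement of $L_1\cdots L_N\Sym^{k-1}\K^2$ in $\Sym^M\K^2$, where
$\Sym^{-1}=0$. In the corresponding expansion of $T_j^M$, the coefficient of
$\widehat L_j\,y_j^k$ is nonzero. All bounds are uniform.
\end{lemma}

\begin{proof}
Evaluate at a nonzero covector that annihilates $L_j$. Of the listed elements,
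only $\widehat L_jy_j^k$ has a nonzero value, and $T_j^M$ also has a nonzero
value. The dimensions add up to $N+k=M+1$. Uniformity follows from compactness.
\end{proof}

\begin{proposition}[A priori estimate]\label{prop:apriori}
Let $k\geq0$ and $M=N-1+k$. There are constants $C_k,s_k$ with the following
property. Suppose that $v$ is regular on $\Omega$, that $v$ vanishes on
$\Gamma$, and that its derivatives of order at most $M$ vanish at $0$. If
$s\geq s_k$ and $\|\nabla^Mv\|_s<\infty$, then
\begin{equation}\label{eq:apriori}
 \|\nabla^Mv\|_s\leq\frac{C_k}s\max_{|\beta|=k}\|\Lambda\partial^\beta v\|_s .
\end{equation}
\end{proposition}

\begin{proof}
Let $E=\|\nabla^Mv\|_s$, let $H$ be the maximum in \eqref{eq:apriori}, and put
$\eta=(E+H)/s$. By Lemma~\ref{lem:basis}, $\nabla^Mv$ is controlled by the
functions
\[
 w_i=\nabla^Mv(\widehat L_iy_i^k),\qquad
 z_\nu=\Lambda\partial^\nu v\quad(|\nu|=k-1).
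\]
Differentiating these once gives
\[
 L_iw_i=\Lambda\partial_{y_i}^kv+O(|\nabla^Mv|),\qquad
 \partial_lz_\nu=\Lambda\partial_l\partial^\nu v+O(|\nabla^Mv|).
\]
By \eqref{eq:poincare} and \eqref{eq:gain}, the functions $z_\nu$,
$I_iL_iw_i$ and $\nabla^lv$ with $l<M$ all have norm at most $C\eta$.

Apply the field $T_j$ to $v$ a total of $M$ times. The result vanishes on
$\Gamma_j$, and it equals $\nabla^Mv(T_j^M)$ plus terms of lower order.
Lemma~\ref{lem:basis} gives
\[
 |w_j|\leq C\sum_{i\neq j}|w_i|+C\eta\rho^s\qquad\text{on }\Gamma_j .
\]
Let $m=\max_j\sup_{\Gamma_j}\rho^{-s}|w_j|$, which is finite. By
\eqref{eq:duhamel} and \eqref{eq:contract}, we have
$|w_i|\leq(\theta^sm+C\eta)\rho^s$ on $\Gamma_j$ for $i\neq j$. Therefore
$m\leq C\theta^sm+C\eta$, and $m\leq C\eta$ for large $s$. A second use of
\eqref{eq:duhamel} gives $\|w_i\|_s\leq m+C\eta$. Hence $E\leq C(E+H)/s$, which
proves \eqref{eq:apriori} for large $s$.
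\end{proof}

\section{The linear problem}\label{sec:linear}

\begin{proposition}[Existence]\label{prop:linear}
Fix an admissible frame on $\Omega$. The problem
\[
 \Lambda v=f\ \text{ in }\Omega,\qquad v=0\ \text{ on }\Gamma\cap\Omega
\]
has a regular solution in each of the following cases.
\begin{enumerate}
\item[(i)] $\K=\R$ and $f$ is flat. The solution is then flat.
\item[(ii)] $\K=\C$, $f$ is holomorphic, and $\|f\|_s<\infty$ for an integer
$s\geq s_*$. The solution is then $O(\rho^{s+N-1})$. The threshold $s_*$
depends on the frame only through $A$, and it does not depend on $\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Reduction to a system.}
We look for $W=\nabla^{N-1}v$ as a field of linear forms on $\Sym^{N-1}\K^2$.
Its coordinates are $w_i=W(\widehat L_i)$. For a symmetric tensor field $S$,
put
\[
 (\cR S)(p)=\int_0^1S(tp)(p,\cdot\,)\,dt .
\]
The domain $\Omega$ is star-shaped. By Poincar\'e's lemma, if $\nabla S$ is
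symmetric, then $\nabla\cR S=S$. So if $\nabla W$ is symmetric, the function
$v=\cR^{N-1}W$ satisfies $\nabla^lv=\cR^{N-1-l}W$ for $l\leq N-1$.

The multiplication map $\K^2\otimes\Sym^{N-1}\to\Sym^N$ has a kernel of
dimension $N-1$. This kernel is spanned by the independent elements
$L_i\otimes\widehat L_i-L_1\otimes\widehat L_1$, $i\geq2$. Hence the equations
\begin{equation}\label{eq:system}
 (\nabla_{L_i}W)(\widehat L_i)=f\qquad(1\leq i\leq N)
\end{equation}
imply both that $\nabla W$ is symmetric and that $\Lambda v=f$. In coordinates,
they read
\[
 L_iw_i=h_i:=f+\sum_lc_{il}w_l,
\]
with regular coefficients $c_{il}$ bounded in terms of $A$.

On $\Gamma_j$ we require the $(N-1)$-st derivative of $v$ along $T_j$ to
vanish, writing $\cR^{N-1-l}W$ in place of $\nabla^lv$. By
Lemma~\ref{lem:basis}, this condition has the form
\begin{equation}\label{eq:boundary}
 w_j=\sum_{i\neq j}b_{ji}w_i+e_j\qquad\text{on }\Gamma_j .
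\end{equation}
Here $e_j$ is linear in $\cR W,\ldots,\cR^{N-1}W$, and all the coefficients are
regular and uniformly bounded. The curve $\Gamma_j\cap\Omega=\pi_j(\Omega)$ is
connected, and the lower derivatives of $v$ vanish at $0$. So
\eqref{eq:system} and \eqref{eq:boundary} give $v=0$ on $\Gamma_j\cap\Omega$.

\emph{The integral equation.}
By \eqref{eq:duhamel}, both \eqref{eq:system} and \eqref{eq:boundary} follow
from
\begin{equation}\label{eq:fixed}
 w_j=I_jh_j+\Bigl(e_j+\sum_{i\neq j}b_{ji}\,(w_i\circ\pi_i+I_ih_i)\Bigr)
 \circ\pi_j .
\end{equation}
Write this as $w=\cT w+w^f$, where $\cT$ is linear and $w^f$ collects the terms
containing $f$. Each term of $\cT$ contains one of the operators $I_i$, $\cR$,
or else a composition with $\pi_i\pi_j$, $i\neq j$. By \eqref{eq:radial},
\eqref{eq:gain} and \eqref{eq:contract},
\begin{equation}\label{eq:small}
 \|\cT w\|_s\leq C(s^{-1}+\theta^s)\|w\|_s .
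\end{equation}
In case (ii), choose $s_*$ so that this factor is at most $\frac12$ for
$s\geq s_*$. The series $w=\sum_n\cT^nw^f$ then converges to a holomorphic
solution with $\|w\|_s<\infty$.

In case (i), fix $r\geq0$ and $\delta'<\delta$, and take norms over
$\Omega_{\delta'}$. The coefficients and the maps $p\mapsto\gamma_{i,p}(t)$
have bounded derivatives of each order there. We claim that, for flat $w$,
\begin{equation}\label{eq:small-r}
 \|\nabla^r\cT w\|_s\leq C_{r,\delta'}(s^{-1}+\theta^s)\|\nabla^rw\|_s
\end{equation}
for all large $s$. The constant may now depend on the frame, but not on $s$.
To see this, differentiate \eqref{eq:fixed} $r$ times. A term in which fewer
than $r$ derivatives fall on $w$ gains $1/s$ by \eqref{eq:poincare}. A term in
which all of them fall on $w$ has the same form as before, with a new bounded
coefficient, and is estimated as in \eqref{eq:small}.

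In particular $\cT$ preserves flatness, and $w^f$ is flat. By
\eqref{eq:small-r}, the series $\sum_n\cT^nw^f$ converges in
$\|\nabla^r\cdot\|_s$ for every $r$ and $\delta'$ and all large $s$. Its sum is
a flat solution on $\Omega$.
\end{proof}

\section{Iteration and sufficiency}\label{sec:iteration}

\begin{proposition}[Sufficiency]\label{prop:sufficient}
If \textup{(c)} holds, every problem \eqref{eq:goursat} of type $(X,Y)$ has a
unique smooth solution germ. The solution is analytic if the problem is.
\end{proposition}

\begin{proof}
\emph{Preparation.}
The principal symbol has simple roots at $(0,z_0)$. After division by a
nonvanishing factor, the left side of \eqref{eq:goursat} is therefore
$\nabla^Nu(L_1\cdots L_N)$, where $L_i=L_i(p,\cJ u)$ is regular,
$L_iq_i=1$, and $L_i(0,z_0)=x_i$.

Let $g+Q\hat v$ be the formal solution of Lemma~\ref{lem:formal}. In the smooth
setting, let $u_0=g+Q\tilde v$, where $\tilde v$ is a smooth function with
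Taylor series $\hat v$. In the analytic setting, let $\tilde v$ be a truncation
of $\hat v$ of high order. For $v=u-u_0$, the problem becomes
\begin{equation}\label{eq:reduced}
 \Lambda[v]\,v=G(p,\cJ v),\qquad v|_\Gamma=0,
\end{equation}
where $\Lambda[v]$ belongs to the frame $L_i(p,\cJ u_0+\cJ v)$. The residual
$G_0=G(\cdot,0)$ is flat in the smooth setting. In the analytic setting it
vanishes to any order we choose.

Consider functions $v$ that vanish to order $N$ at $0$ and satisfy
$|\nabla^Nv|\leq1$. For small $\delta\leq1$, their frames are admissible on
$\Omega_\delta$. The constant $A$, and the bounds for the first two derivatives
of $G$, can be fixed in terms of the problem and the $(N+2)$-jet of $u_0$ at
$0$. That jet does not depend on the truncation. We may therefore choose a
large integer $s$ first. We then choose $u_0$ with $G_0=O(|p|^{s+2})$, and
finally $\delta$ so small that also $\|\nabla G_0\|_s\leq1$.

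\emph{A uniform bound.}
Put $v_0=0$, and use Proposition~\ref{prop:linear} to solve
\begin{equation}\label{eq:iteration}
 \Lambda[v_n]\,v_{n+1}=G(p,\cJ v_n),\qquad v_{n+1}|_\Gamma=0 .
\end{equation}
We show by induction that $v_n=O(|p|^{s+N})$ and $\|\nabla^Nv_n\|_s\leq1$, and
that $v_n$ is flat in the smooth setting.

Suppose this holds for $n$. The right side of \eqref{eq:iteration} is
$O(\rho^{s+1})$, and it is flat in the smooth setting. So $v_{n+1}$ exists and
has the required order of vanishing. Its norm $\|\nabla^Nv_{n+1}\|_s$ is finite
on each $\Omega_{\delta'}$ with $\delta'<\delta$. Differentiate
\eqref{eq:iteration} once, and apply Proposition~\ref{prop:apriori} with $k=1$
on $\Omega_{\delta'}$. With \eqref{eq:poincare}, this gives
\[
 \|\nabla^Nv_{n+1}\|_s\leq\frac Cs\bigl(\|\nabla G_0\|_s+\|\nabla^Nv_n\|_s
 +\|\nabla^Nv_{n+1}\|_s\bigr).
\]
If $C/s\leq\frac13$, the left side is at most $1$. Now let
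$\delta'\uparrow\delta$.

\emph{Convergence.}
Subtracting consecutive equations gives
\[
 \Lambda[v_n](v_{n+1}-v_n)
 =G(p,\cJ v_n)-G(p,\cJ v_{n-1})-(\Lambda[v_n]-\Lambda[v_{n-1}])v_n .
\]
The right side is bounded by $C|\cJ(v_n-v_{n-1})|$. By
Proposition~\ref{prop:apriori} with $k=0$, the norm
$\|\nabla^{N-1}(v_{n+1}-v_n)\|_s$ is at least halved at each step, provided $s$
was chosen large enough. So $v_n$ converges uniformly to a function $v$. In the
analytic setting, $v$ is holomorphic and solves \eqref{eq:reduced}. The
function $u_0+v$ is real at real points, because its Taylor series is the
unique formal solution.

\emph{Smoothness.}
In the smooth setting, fix $\delta'<\delta$. Let $k\geq2$ and $M=N-1+k$.
Suppose that the derivatives of $v_n$ of order less than $M$ are bounded on
$\Omega_{\delta'}$ uniformly in $n$; this is known for $k=2$. Apply
$\partial^\beta$, $|\beta|=k$, to \eqref{eq:iteration}. Derivatives of order
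$M$ occur linearly, with uniformly bounded coefficients. Hence
\[
 |\Lambda[v_n]\partial^\beta v_{n+1}|\leq|\nabla^kG_0|
 +C\sum_{l\leq M}\bigl(|\nabla^lv_n|+|\nabla^lv_{n+1}|\bigr),
\]
with $C$ independent of $n$. The numbers $E_n=\|\nabla^Mv_n\|_{s'}$, taken over
$\Omega_{\delta'}$, are finite for every $s'$. For large $s'$,
Proposition~\ref{prop:apriori} gives
\[
 E_{n+1}\leq\tfrac13\bigl(\|\nabla^kG_0\|_{s'}+E_n+E_{n+1}\bigr).
\]
So $E_n\leq\|\nabla^kG_0\|_{s'}$ for all $n$. By induction on $k$, the sequence
$v_n$ is bounded in $C^\infty(\Omega_\delta)$. Its limit is smooth and solves
\eqref{eq:reduced}.

\emph{Uniqueness.}
By Lemma~\ref{lem:formal}, the difference $v$ of two smooth solutions is flat.
It vanishes on $\Gamma$. For the frame of either solution, it satisfies
$|\Lambda v|\leq C|\cJ v|$ on a small $\Omega_\delta$.
Proposition~\ref{prop:apriori} gives
$\|\nabla^{N-1}v\|_s\leq(C/s)\|\nabla^{N-1}v\|_s<\infty$ for all large $s$.
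Thus $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Take $q_j=\ell_j$ and $L_i=x_i$. Then $\Lambda$ is a constant multiple of
$P_0$, and Sections~\ref{sec:estimates}--\ref{sec:linear} apply on every
$\Omega_\delta$. The uniqueness argument just given holds on each
$\Omega_\delta$. It is therefore enough to solve the problem on each of them.

Choose $u_0$ as above, defined on the whole plane. Solve $P_0v_0=f-Pu_0$ and
$P_0v_{n+1}=-P'v_n$, with $v_n|_\Gamma=0$. In the smooth setting,
Proposition~\ref{prop:apriori} gives
\[
 \|\nabla^{N-1+k}v_{n+1}\|_s\leq\frac{C_{k,\delta}}s\|\nabla^{N-1+k}v_n\|_s
\]
for every $k$ and all large $s$. Hence $u_0+\sum v_n$ converges in
$C^\infty(\Omega_\delta)$ to a solution. In the entire case, use only $k=0$.
Choose $s$ in terms of $\delta$, and then choose the order of truncation in
terms of $s$.
\end{proof}

\section{Ring waves and proof of the main theorem}\label{sec:ring}

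\begin{proposition}[Nonuniqueness]\label{prop:ring}
Suppose that $(X,Y)$ has a closed characteristic polygon. Then there are flat
functions $V$ and $u$ such that $(P_0+V)u=0$ near $0$, $u$ vanishes on every
line $\R y_j$, and the germ of $u$ is nonzero.
\end{proposition}

\begin{proof}
Let $p_l$, $l\in\mathbb Z/2N$, be the successive vertices of the polygon $K$.
Let $\xi_l$ be the linear form equal to $1$ on the side $[p_l,p_{l+1}]$. The
gauge of $K$ is $\mu=\max_l\xi_l$. Choose $\theta\in(0,1)$ such that
$\xi_k(p_l)\leq\theta$ for $k\neq l-1,l$, and fix $1<\lambda<1/\theta$.

For small $\varepsilon>0$, take a smooth $\varphi$ that is positive on
$(1-\varepsilon,1+\varepsilon)$ and zero elsewhere. Take a smooth $\chi$ that
equals $1$ on $(-\infty,1-\varepsilon/2]$ and $0$ on
$[1+\varepsilon/2,\infty)$. Put
\[
 U=\sum_{l=1}^{2N}(-1)^l\varphi(\xi_l),\qquad U_0=\chi(\mu/\lambda)\,U .
\]
Each $\xi_l$ is annihilated by one of the $\partial_{x_i}$, so $P_0U=0$. At the
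point $tp_l$, $t>0$, the terms with indices $l-1$ and $l$ cancel. The other
terms vanish if $\theta t\leq1-\varepsilon$. Thus, for small $\varepsilon$, the
function $U_0$ vanishes on all the lines $\R y_j$. Its support lies in the ring
$1-\varepsilon\leq\mu\leq\lambda(1+\varepsilon/2)$.

Consider the compact set
\[
 Z=\bigl\{p:\ |\mu(p)/\lambda-1|\leq\varepsilon/2,\
 |\xi_l(p)-1|\leq\varepsilon\text{ for some }l\bigr\}.
\]
Near a point outside $Z$, either $U=0$ or $\chi(\mu/\lambda)$ is constant. As
$\varepsilon\to0$, the set $Z$ shrinks to the finitely many points where the
lines $\xi_l=1$ meet $\partial(\lambda K)$. None of these is a vertex of
$\lambda K$, since $\xi_k(\lambda p_l)$ is either $\lambda$ or at most
$\lambda\theta<1$. Therefore, for small $\varepsilon$:
\begin{itemize}
\item $\mu$ is locally linear near $Z$, so $U_0$ is smooth, and $P_0U_0$ is
supported in $Z$;
\item on $Z$ we have $U_0(p/\lambda)=\pm\varphi(\mu(p)/\lambda)$, which is
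bounded away from zero;
\item the dilates $U_k(p)=U_0(\lambda^kp)$, $k\neq0,-1$, vanish near $Z$.
\end{itemize}

Set $u=\sum_{k\geq0}e^{-k^3}U_k$. This function is flat and vanishes on the
lines $\R y_j$. The function $P_0u$ is supported, away from $0$, in the disjoint
sets $\lambda^{-k}Z$. Near $\lambda^{-k}Z$, for $k\geq1$,
\[
 u=e^{-(k-1)^3}(U_{k-1}+\epsilon_kU_k),\qquad \epsilon_k=e^{(k-1)^3-k^3}.
\]
For large $k$, the bracket is bounded away from zero on $\lambda^{-k}Z$,
uniformly in $k$. In particular, the germ of $u$ is nonzero. The function
\[
 V_k=-\frac{\epsilon_kP_0U_k}{U_{k-1}+\epsilon_kU_k},
\]
extended by zero outside $\lambda^{-k}Z$, is smooth. Its derivatives of order
$r$ are $O(\epsilon_k\lambda^{(N+r)k})$. Since $\epsilon_k$ decays faster than
any exponential, $V=\sum_{k\geq k_0}V_k$ is flat. By construction,
$(P_0+V)u=0$ near $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
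Statement (b) is a special case of (a). Assume (b). If $\Delta_D=0$ for some
$D\geq N$, Lemma~\ref{lem:formal} gives a nonzero polynomial $Q_0v$ annihilated
by $P_0$. This contradicts (b) with $V=0$. Proposition~\ref{prop:ring} rules
out a closed polygon. So (b) implies (c). Proposition~\ref{prop:sufficient}
shows that (c) implies (a), and it gives the assertion on analyticity.
\end{proof}

\section{Order types}\label{sec:order}

In this section we write $x_i=(1,a_i)$ and $y_j=(1,b_j)$, with increasing
slopes. Then $\Delta_D=\det((b_j-a_i)^D)$.

\begin{lemma}[No closed polygon]\label{lem:no-polygon}
In cases \textup{(i)--(iii)} of Theorem~\ref{thm:order} there is no closed
characteristic polygon.
\end{lemma}

\begin{proof}
Suppose that there is one. Let its vertices have polar coordinates
$(r_j,\eta_j)$, where $\eta_j$ increases, $\eta_{j+N}=\eta_j+\pi$, and
$r_{j+N}=r_j$. The side from vertex $j$ to vertex $j+1$ has a direction angle
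\begin{equation}\label{eq:angles}
 \phi_j\in(\eta_{j+1},\eta_j+\pi).
\end{equation}
The $\phi_j$ increase and enumerate the angles of $X$. By \eqref{eq:angles}, no
gap of $Y$ contains all of $X$. This excludes case (iii).

The distance from the origin to the line of the $j$th side is
$r_j\sin(\phi_j-\eta_j)=r_{j+1}\sin(\phi_j-\eta_{j+1})$. Hence
\[
 R(\phi):=\prod_{j=1}^N\frac{\sin(\phi_j-\eta_j)}{\sin(\phi_j-\eta_{j+1})}=1 .
\]
Each factor is positive and strictly decreasing in $\phi_j$ on the interval
\eqref{eq:angles}. For $2\leq k\leq N-1$, let $R_k$ be the value of $R$ at
$\phi_j=\eta_{j+k}$. It decreases strictly with $k$. Put
$M_k=\prod_{j=1}^N\sin(\eta_{j+k}-\eta_j)$. Then $R_k=M_k/M_{k-1}$ and
$M_k=M_{N-k}$, so
\[
 R_kR_{N+1-k}=1 .
\]
It follows that $R_k=1$ if and only if $2k=N+1$.

If $X=Y$, then $\phi_j=\eta_{j+k}$ for a fixed $k$ with $2\leq k\leq N-1$, so
$N$ is odd. This excludes case (i). In case (ii), there is a $k$ with
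$\eta_{j+k}\leq\phi_j\leq\eta_{j+k+1}$ for all $j$. With $k_0=(N+1)/2$, the
differences $\phi_j-\eta_{j+k_0}$ are then all nonnegative or all nonpositive.
Since $R(\phi)=1=R_{k_0}$, they all vanish. So $X=Y$, a contradiction.
\end{proof}

For the determinants we use Sylvester's rule of signs, as given in
\cite[Theorem~3.2]{Reznick}. Its relevance to Colombo's matrix was recognized
in \cite{LTWL}. The rule is as follows. Let
$f(t)=\sum_{i=1}^rc_i(t-a_i)^D$ be nonzero, where $r\geq2$, $a_1<\cdots<a_r$,
and all $c_i\neq0$. Then the number of real zeros of $f$, counted with
multiplicity, is at most the number of sign changes in
$(c_1,\ldots,c_r,(-1)^Dc_1)$.

\begin{proof}[Proof of Theorem~\ref{thm:order}]
\emph{The three cases.}
By Lemma~\ref{lem:no-polygon}, it remains to show that $\Delta_D\neq0$ for
$D\geq N$. In case (i), this is Colombo's conjecture, proved in
\cite[Theorem~1.1]{Ma} and \cite[Theorem~1.1]{LTWL}.

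In case (iii), choose coordinates with $a_N<0<b_1$. Expand $(b_j+|a_i|)^D$ by
the binomial theorem and apply Cauchy--Binet. All the terms are positive; see
\cite[Lemma~8.1]{Ma}.

In case (ii), suppose that $\Delta_D=0$. Then some nonzero
$f(t)=\sum c_i(t-a_i)^D$ vanishes at $b_1,\ldots,b_N$. At least two of the $c_i$
are nonzero, and Sylvester's bound must be attained. So all the $c_i$ are
nonzero and alternate in sign, and $D$ is odd. Moreover, the $b_j$ are the only
real zeros of $f$, and they are simple. By interlacing, the values $f(a_i)$
alternate weakly. Thus the products $c_if(a_i)$ are all nonnegative or all
nonpositive. But
\[
 \sum_ic_if(a_i)=\sum_{i,j}c_ic_j(a_i-a_j)^D=0,
\]
because $D$ is odd. Hence $f$ vanishes at every $a_i$, and $X=Y$, a
contradiction.

\emph{The converse.}
By Lemma~\ref{lem:formal}, $\Delta_N$ vanishes exactly when the constant
$P_0Q_0$ does. That constant is a nonzero multiple of the permanent
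\[
 \Phi=\per(a_i-b_j).
\]
Cut the projective line at a point. The cyclic order becomes a word
$\omega_1\cdots\omega_{2N}$ in the letters $\mathsf x,\mathsf y$, whose
realizations form an open convex set. It suffices to show, for a suitable cut,
that $\Phi$ takes both signs on the closure of that set.

We collapse consecutive letters into clusters. A nonzero term of $\Phi$ pairs
letters from different clusters. Its sign is $(-1)^e$, where $e$ is the number
of pairs with $a_i<b_j$. Let $n_0$ be the number of letters $\mathsf x$ among
the first $N$. For two clusters of size $N$, the sign of $\Phi$ is
$(-1)^{n_0}$. We look for the opposite sign.

Suppose first that some two letters at cyclic distance $N$ are equal. Cut so
that $\omega_1=\omega_{N+1}$, and use clusters of sizes $1,N,N-1$. In a nonzero
term, every pair has one member in the middle cluster. The last $N$ letters
include $n_0$ letters $\mathsf y$. So $e=n_0+1$ if $\omega_1=\mathsf x$, and
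$e=n_0-1$ if $\omega_1=\mathsf y$. This gives the opposite sign.

Suppose now that letters at distance $N$ always differ. Let $h(n)$ be the number
of letters $\mathsf x$ minus the number of letters $\mathsf y$ among the first
$n$. Cut so that $h\geq0$, and put $H=h(N)$. Then $h(n)+h(n+N)=H$ for
$0\leq n\leq N$, so $0\leq h\leq H$. If $H=1$, the word alternates and $N$ is
odd, which is case (ii). If the first $N$ letters are all $\mathsf x$, we are in
case (iii). So we may assume that $H\geq2$ and that $\omega_n=\mathsf y$ for
some $n\leq N$.

Use clusters of sizes $n$, $N-1$, $N+1-n$. Let the $k$th contain $A_k$ letters
$\mathsf x$ and $B_k$ letters $\mathsf y$. A nonzero term has exactly one pair
that joins the outer clusters, and all such terms have the same absolute value.
If the $\mathsf x$ of that pair is in the first cluster, then $e=A_1+B_3-1$;
there are $A_1B_3A_2!B_2!$ such terms. Otherwise $e=A_1+B_3$; there are
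$B_1A_3A_2!B_2!$ such terms. Hence $\Phi$ is a positive multiple of
\[
 (-1)^{A_1+B_3}(B_1A_3-A_1B_3).
\]
The third cluster is $\omega_n\cdots\omega_N$ with the two letters exchanged.
Therefore $A_1+B_3=n_0$ and $B_1,A_3\geq1$, and
\[
 A_1-B_1=h(n)\geq0,\qquad B_3-A_3=H-h(n-1)\geq0 .
\]
These two differences have sum $H-1>0$. So $A_1B_3>B_1A_3$, and $\Phi$ again has
the sign $-(-1)^{n_0}$.
\end{proof}

\section{Boundary and sharpness remarks}\label{sec:remarks}

Uniqueness in Theorem~\ref{thm:colombo} fails for classical solutions, however
many derivatives are required of them.

\begin{proposition}[No finite smoothness suffices]\label{prop:finite}
Let $N=2m\geq6$ and $k\geq N$. For suitable $X$, the equation $P_0u=0$ has a
solution $u\in C^k(\R^2)$ that vanishes on all the lines $\R x_i$ and has a
nonzero germ at $0$.
\end{proposition}

\begin{proof}
It suffices to find $X$ and a nonreal $z$ with $\Re z>k$ such that the matrix
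$(|[x_i,x_j]|^z)$, with zero diagonal, is singular. Indeed, a kernel vector
gives a $C^k$ solution $\sum c_i|[x_i,\cdot\,]|^z$ that vanishes on the lines.
This solution is not smooth along $\R x_i$ when $c_i\neq0$. So its real or its
imaginary part has a nonzero germ.

For two lists of $m$ distinct reals, put
$E(\zeta)=\det(e^{-\zeta a_ib_j})_{i,j=1}^m$. Fix $a_m=1$ and $b_m=-1$, and let
the other nodes tend to $0$. Divide $E$ by the Vandermonde determinants of
$a_1,\ldots,a_{m-1}$ and of $b_1,\ldots,b_{m-1}$. The quotient tends locally
uniformly to
\[
 \prod_{r=0}^{m-2}\frac{(-\zeta)^r}{r!}\cdot
 \Bigl(e^\zeta-\sum_{r=0}^{m-2}\frac{\zeta^r}{r!}\Bigr).
\]
The last factor has infinitely many zeros, by Hadamard's factorization theorem.
Since $m\geq3$, we have $|e^\zeta|\to\infty$ along them. So one of them has
positive real part, and it is clearly not real. By Hurwitz's theorem, we can fix
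the nodes so that $E\not\equiv0$ has a nonreal zero in $\Re\zeta>0$.

Now take $x_i=(1,\sqrt\varepsilon\,a_i)$ and
$x_{m+j}=(\sqrt\varepsilon\,b_j,1)$, and put $z=\zeta/\varepsilon$. Brackets
within either group are $O(\sqrt\varepsilon)$, while
$[x_i,x_{m+j}]=1-\varepsilon a_ib_j$. As $\varepsilon\to0$, the determinant of
$(|[x_i,x_j]|^z)$ tends to $(-1)^mE(\zeta)^2$, locally uniformly in
$\Re\zeta>0$. Hurwitz's theorem gives nonreal zeros $z$ with
$\Re z\to\infty$.
\end{proof}

\begin{remark}[The determinants do not detect the polygon]\label{rem:hexagon}
The matrix
\[
 \begin{pmatrix}1&1&1/2\\-1/3&1&1\\-1&5/7&1\end{pmatrix}
\]
has rank two, with pairwise independent rows and pairwise independent columns.
It therefore equals $(\xi_i(y_j))$ for a pair $(X,Y)$ with $N=3$. The cycle
$1\to2\to3\to1$ has all weights equal to $1$, so the proof of
Lemma~\ref{lem:scaling} produces a closed hexagon.

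Put $A=2^{-D}$, $B=3^{-D}$ and $C=(5/7)^D$. Up to a nonzero factor, $\Delta_D$
equals $2-A-B-C+ABC>0$ for even $D\geq2$, and $A+B-C-ABC<0$ for odd $D\geq3$.
Every problem of this type thus has a unique formal solution. Nevertheless,
smooth uniqueness fails for a flat potential.
\end{remark}

\begin{remark}[Data given curve by curve]
Smooth functions $g_j$ on the curves $\Gamma_j$ are restrictions of one smooth
$g$ exactly when their $(N-2)$-jets at $0$ come from one polynomial. Indeed,
forms of degree $D\geq N-1$ take arbitrary values at $y_1,\ldots,y_N$, so all
higher jets can be matched. The flat remainders are then extended with angular
cutoffs. Thus \eqref{eq:goursat} covers arbitrary data subject to $N(N-1)/2$
necessary compatibility conditions.
\end{remark}

\begin{remark}[Scope]
Theorem~\ref{thm:main} characterizes the types for which every problem is
uniquely solvable. When a closed polygon exists and all $\Delta_D$ are nonzero,
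we do not decide which individual equations remain well posed. The converse in
Theorem~\ref{thm:order} does not treat sets $X,Y$ that overlap in part. Fully
nonlinear equations and mutually tangent data curves are not considered. The
theorem of \cite{DGM,Ma,LTWL} is used only for the determinants in
Theorem~\ref{thm:order}(i).
\end{remark}

\appendix

\section{Ledger of constants}\label{app:ledger}

The choices in Proposition~\ref{prop:sufficient} are made in the following
order.

\begin{description}
\item[Geometry.] The pair $(X,Y)$ and the curves determine $\rho$, $c$,
$\varepsilon$, $\delta_0$ and the reflection factor $\theta$ of
\eqref{eq:contract}.
\item[Frame bound.] The problem and the $(N+2)$-jet of its formal solution
determine $A$. They also determine $s_*$ and the constants in the estimates with
$k=0,1$.
\item[Weight.] The integer $s$ is taken large in terms of these constants.
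\item[Approximation and radius.] The function $u_0$ is chosen after $s$, and
$\delta$ after $u_0$. None of the earlier constants depends on $\delta$.
\item[Higher derivatives.] Each further derivative uses a larger weight $s'$ on
the same domain. This is possible because smooth iterates are flat. It is the
reason why the solution is $C^\infty$ on one fixed neighborhood.
\end{description}

\end{document}
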